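\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\newcommand{\upto}[1]{\one_{\llbracket 0,#1\rrbracket}}
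\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\Leb}{Leb}

\title{Stochastic Volterra equations with heavy-tailed noise:\\ a resolvent criterion for general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how heavy the large jumps of the noise may be in a nonlinear stochastic Volterra equation on $\R_+\times\R^d$ whose kernel is dominated by a general integrable function $g$. Let $\Psi(z)$ count the unit cubes on which the resolvent of $g$ has mass at least $1/z$. If $\Psi(z^2)=O(\Psi(z))$ and the small jumps are subcritical, then all equations of this type are solvable if and only if $\Psi$ is integrable against the tail of the L\'evy measure. The solution is unique under a pathwise growth condition. Conversely, this test fails whenever $\Psi$ lacks the doubling property. For generalized Gaussian kernels the test is an explicit logarithmic moment condition, which can be strictly stronger than the one for additive noise. For slowly decaying kernels we prove existence under power moments, with the optimal range of exponents for the fractional heat kernel.
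\end{abstract}

\section{Introduction}

This paper is concerned with the stochastic Volterra equation
\begin{equation}\label{SVE}
Y(t,x)=Y_0(t,x)+\int_0^t\int_{\R^d}G(t,x;s,y)\sigma(Y(s,y))\,M(\dd s,\dd y),\quad (t,x)\in\R_+\times\R^d,
\end{equation}
where $\sigma$ is Lipschitz, $M$ is a noise with jumps, and $|G(t,x;s,y)|\le Cg(t-s,x-y)$ on bounded time intervals. If $G$ is a Green's function, \eqref{SVE} is the mild form of a stochastic PDE in the sense of \cite{W}. Suppose for now that $M$ is a homogeneous L\'evy basis with L\'evy measure $\lambda$. As space is unbounded, infinitely many large jumps occur in every time interval, and the equation multiplies their effects. We ask how heavy the tails of $\lambda$ may be.

If a single moment $\int|z|^p\,\lambda(\dd z)$ is finite, integrability of $g+g^p$ suffices \cite{SLB,C1}, but this rules out stable noise. Chong \cite[Theorem~3.1]{C2} proved existence when $g$ is the heat kernel and
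\begin{equation}\label{chong}
\int_{|z|\le1}|z|^p\,\lambda(\dd z)+\int_{|z|>1}|z|^q\,\lambda(\dd z)<\infty,\qquad p<1+\frac2d,\quad q>\frac{p}{2+2/d-p}.
\end{equation}
He obtained a similar result for generalized Gaussian kernels, and pointed out that his method reaches neither merely integrable kernels nor fractional equations. For the heat equation with linear $\sigma$, Berger and Lacoin \cite{BL} and Berger, Chong and Lacoin \cite{BCL} identified the optimal tail condition $\int_{|z|>1}(\log|z|)^{d/2}\,\lambda(\dd z)<\infty$. For the heat equation with Lipschitz $\sigma$, Jim\'enez \cite{J2} recently proved uniqueness among all solutions under \eqref{chong}, with a regularity assumption on $\lambda$ if $d\ge2$. The wave equation in dimensions one and two needs no tail condition \cite{J1}. For the fractional heat equation, see \cite{SW1,SW2}. These results on heavy tails rely on the form of the particular kernel. Our aim is a criterion that needs no scaling, symmetry, monotonicity or semigroup property of $g$.

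The relevant object turns out to be the \emph{resolvent} $R=\sum_{n\ge1}g^{*n}$ rather than $g$ itself. Put
\begin{equation}\label{Psi}
r_T(k):=\int_0^T\int_{k+[0,1)^d}R(t,x)\,\dd x\,\dd t,\qquad \Psi_T(z):=\#\{k\in\Z^d\colon r_T(k)\ge1/z\},
\end{equation}
and call a nondecreasing function $\Phi$ \emph{log-doubling} if $\Phi(z^2)\le C\Phi(z)$ for large $z$. If the $\Psi_T$ are log-doubling, Theorem~\ref{main} gives existence and uniqueness under the tail condition
\begin{equation}\label{test}
\int_{|z|>1}\Psi_T(|z|)\,\lambda(\dd z)<\infty\quad\text{for all }T.
\end{equation}
Theorem~\ref{converse} shows that both hypotheses are sharp. First, for every kernel, \eqref{test} is necessary for the solvability of all equations with the given bounds on kernel and jumps. Second, if the order of $\Psi_T$ does not depend on $T$, then \eqref{test} is sufficient \emph{only} for log-doubling kernels. For other kernels, Theorem~\ref{moment} gives existence, uniqueness and moment bounds under power moments. Finally, Theorem~\ref{gauss} evaluates \eqref{test} for all generalized Gaussian kernels and finds a transition in their parameters.

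The idea of conditioning on the large jumps comes from \cite{BL,BCL}. Our central estimate, Lemma~\ref{lpp}, counts the points that a path of given cost can collect, as in entropy-controlled last-passage percolation \cite{BT}, and then sums over levels, as for greedy lattice animals \cite{Ma}. We do not find an exact tail condition outside the log-doubling class. We also do not treat small jumps of critical intensity.

\section{Preliminaries}

We work on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\P)$ with the usual conditions. Points of $S:=\R_+\times\R^d$ are written $\xi=(t,x)$ and $\zeta=(s,y)$. We set $S_T:=[0,T]\times\R^d$, $Q_k:=k+[0,1)^d$ and $Q_k^T:=[0,T]\times Q_k$, and write $\fl x=k$ if $x\in Q_k$. Note that $\fl{x-y}\in\fl x-\fl y+\{-1,0\}^d$. For $a>0$ let $a^*:=a\vee1$ and $a_*:=a\wedge1$. Constants $c,C>0$ may change between occurrences.

A \emph{kernel} is a measurable function $f\colon\R\times\R^d\to[0,\infty]$ that vanishes for $t\le0$. It is \emph{integrable} if it lies in $L^1(S_T)$ for all $T$. Convolutions are taken in space and time, and $R[f]:=\sum_{n\ge1}f^{*n}$. If $f\in L^1(S_T)$, then $R[f]\in L^1(S_T)$, because $\int_{S_T}\ee^{-\gamma t}f<1$ for large $\gamma$.

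As in \cite{C2}, the noise is an It\^o basis
\[
M(\dd\xi)=b(\xi)\,\dd\xi+\varrho(\xi)\,W(\dd\xi)+\int_E\underline\delta(\xi,z)\,(\pf-\qf)(\dd\xi,\dd z)+\int_E\overline\delta(\xi,z)\,\pf(\dd\xi,\dd z).
\]
Here $W$ is a Gaussian white noise and $\pf$ a Poisson random measure, both relative to $(\mathcal F_t)$. The intensity of $\pf$ is $\qf=\dd\xi\,\lambda(\dd z)$, with $\lambda$ a $\sigma$-finite measure on a Polish space $E$. The coefficients $b,\varrho,\delta$ are predictable, $\underline\delta:=\delta\one_{\{|\delta|\le1\}}$ and $\overline\delta:=\delta-\underline\delta$. We assume that there are $p\in(0,2]$, stopping times $\tau_N$, constants $c_N$ and measurable functions $h_N\colon E\to\R_+$ such that:
\begin{itemize}
\item[M1.] $\tau_N\uparrow\infty$ a.s.
\item[M2.] $\int_E(1\wedge h_N^p)\,\dd\lambda<\infty$.
\item[M3.] $|b(\xi)|,|\varrho(\xi)|\le c_N$ and $|\delta(\xi,z)|\le h_N(z)$ whenever $t\le\tau_N$.
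\item[M4.] $\varrho\equiv0$ if $p<2$, and $b=\int_E\underline\delta\,\dd\lambda$ if $p<1$.
\end{itemize}
The large jumps are described by the finite measure $\nu_N$, the restriction of $\lambda\circ h_N^{-1}$ to $(1,\infty)$.

\begin{Example}
For a homogeneous L\'evy basis take $E=\R$, $\delta(\xi,z)=z$, $h_N(z)=|z|$ and $\tau_N=\infty$. The noises of \cite{C2} satisfy $|\underline\delta|^p+|\overline\delta|^q\le j_N\in L^1(\lambda)$. For these, take $h_N=j_N^{1/p}$ on $\{j_N\le1\}$ and $h_N=j_N^{1/q}$ elsewhere. Then $\int z^q\,\nu_N(\dd z)<\infty$.
\end{Example}

Stochastic integrals are understood as in \cite[Section~2]{C2}. A \emph{solution} is a predictable field $Y$ such that, for each $\xi$, the integral in \eqref{SVE} exists and the equation holds a.s. Versions are identified. We always choose predictable versions of Volterra integrals (see \cite[Lemma~6.2]{C1} and its use in \cite{C2}). For a stopping time $\tau$, the space $B^p(\tau)$ consists of the predictable $\phi$ for which $\E[|\phi(\xi)|^p\one_{\{t\le\tau\}}]$ is bounded on every $S_T$. For $B^p_{\rm loc}(\tau)$ we require boundedness on compact sets only.

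An inequality between predictable fields is meant to hold a.s.\ at each fixed $\xi$. By the compensation formula, a predictable set of $\P\otimes\Leb$-measure zero a.s.\ contains the location of no atom of $\pf$. Such an inequality therefore also holds at all atoms, even if it is only known for almost every $\xi$.

\section{Main results}

With $R$, $r_T$ and $\Psi_T$ as in \eqref{Psi}, we consider the following assumptions.
\begin{itemize}
\item[A1.] $Y_0\in B^p(\tau_N)$ for all $N$.
\item[A2.] $\sigma$ is globally Lipschitz.
\item[A3.] $G$ is measurable and $|G(\xi;\zeta)|\le C_Tg(\xi-\zeta)$ on $S_T\times S_T$ for all $T$, where $g$ is an integrable kernel that is not a.e.\ zero.
\item[A4.] If $p>1$, then $g^{p'}$ is integrable for some $p'>p$.
\item[A5.] For each $T$ there is a log-doubling $\Phi_T\ge\Psi_T$ with $\int\Phi_T\,\dd\nu_N<\infty$ for all $N$.
\end{itemize}

\begin{Theorem}\label{main}
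Assume M1--M4 and A1--A5. Then \eqref{SVE} has exactly one solution $Y$ such that
\begin{equation}\label{class}
\sum_{k\in\Z^d}r_T(j-k)^\theta\int_{Q_k^T}|Y(\xi)|^p\,\dd\xi<\infty\quad\text{a.s.\ for all }T,\theta>0\text{ and }j\in\Z^d.
\end{equation}
Moreover, there are stopping times $\tau(N)\uparrow\infty$ such that $Y\in B^p_{\rm loc}(\tau(N))$ for all $N$.
\end{Theorem}

By Theorem~\ref{gauss} below, this contains the existence statements of Theorems~3.1 and 3.10 in \cite{C2}. Condition \eqref{class} involves no moments. For the heat kernel it says that $\int_{S_T}\ee^{-\theta|x|^2}|Y|^p\,\dd\xi<\infty$ a.s.\ for all $T,\theta>0$. If $g$ is supported in a cone $\{|x|\le Ct\}$, then $\Psi_T$ is bounded and A5 always holds, in agreement with \cite{J1}.

The reason for A5 is as follows. Once the equation has propagated a jump of size $z$, that jump is felt on about $\Psi_T(z)$ cubes. So A5 says that only finitely many individual jumps are felt at a given point. The difficulty is that a chain of jumps acts like the product of their sizes. We first bound the Picard iterates by a sum over such chains. We then show that the logarithm of this product is at most a constant plus an arbitrarily small fraction of the cost of travelling along the chain.

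Fix $N$ and $T$, on which all constants may depend, and write $\nu=\nu_N$. Let $(\xi_i,z_i)$, with $\xi_i=(t_i,x_i)$, be the atoms of $\pf$ with $z_i\in E':=\{h_N>1\}$. From now on ``atom'' refers to these. Their \emph{marks} are $Z_i:=h_N(z_i)$, and $\cH$ is the $\sigma$-field that the atoms generate.

The increments after time $t$ of $W$, $\pf|_{E'}$ and $\pf|_{E\setminus E'}$ are independent of each other and jointly independent of $\mathcal F_t$ (cf.\ \cite[Theorem~II.6.3]{IW}). This has two consequences. First, $W$ and $\pf|_{E\setminus E'}$ remain a white noise and a Poisson measure relative to $(\mathcal F_t\vee\cH)$. Second, $\E[\,\cdot\mid\cH]$ preserves $\mathcal F_t$-measurability. By a monotone class argument, each predictable $\phi$ thus has a predictable, $\cH\otimes\cB(S)$-measurable \emph{conditional norm} $[\phi]$ with
\[
[\phi](\xi)=\E\big[|\phi(\xi)|^p\bigm|\cH\big]^{1/p^*}\quad\text{a.s.\ for every $\cH$-measurable random point }\xi .
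\]
For predictable $\phi$ and for $u\ge0$ define on $S_T$
\begin{gather*}
I(\phi)(\xi):=\int G(\xi;\zeta)\phi(\zeta)\one_{\{s\le\tau_N\}}\,M(\dd\zeta),\\
\sA u:=(g^p*u^{p^*})^{1/p^*}+\one_{\{p>1\}}\,g*u,\qquad \sB u(\xi):=\sum_i g(\xi-\xi_i)^{p_*}Z_i^{p_*}u(\xi_i).
\end{gather*}
For a constant $\beta\ge1$, to be fixed below, let
\[
\cA:=\sum_{m\ge0}\beta^m\sA^m,\quad K:=\beta\cA(g^{p_*}),\quad \cB u(\xi):=\sum_iK(\xi-\xi_i)Z_i^{p_*}u(\xi_i),\quad \cT:=\sum_{n\ge0}\cB^n\cA .
\]
We will often use that
\begin{equation}\label{sum}
\Big(\sum_{n\ge0}y_n\Big)^a\le\sum_{n\ge0}2^{n+1}y_n^a\qquad\text{for }y_n\ge0,\ 0<a\le2.
\end{equation}

\begin{Lemma}\label{mom}
Assume M1--M4 and A3, and that $g_p:=g+g^p$ is integrable. The following hold on $S_T$.
\begin{itemize}
\item[(1)] If $(\sA+\sB)[\phi](\xi)<\infty$ a.s., then $I(\phi)(\xi)$ exists and $[I(\phi)](\xi)\le C(\sA+\sB)[\phi](\xi)$.
\item[(2)] $\sum_{n\ge0}\beta^n(\sA+\sB)^nu\le\cT u$.
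\item[(3)] $(\cA u)^{p^*}\le2\big(u^{p^*}+R[Cg_p]*u^{p^*}\big)$.
\item[(4)] Let $0<a\le2$, let $f\in L^1(S_T)$ be a kernel and let $0\le\chi\in L^a(\nu)$. Then for all predictable $u\ge0$,
\[
\E\Big(\sum_if(\xi-\xi_i)\chi(Z_i)u(\xi_i)\Big)^a\le C\big((f^a+f^{a_*})*\E u^a\big)(\xi).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(1) On $\llbracket0,\tau_N\rrbracket$ write $M=M'+M''$, where $M''$ puts mass $\delta(\xi_i,z_i)$ at $\xi_i$. Since $|\delta(\xi_i,z_i)|\le Z_i$ and $(\xi_i,Z_i)$ is $\cH$-measurable, the triangle inequality bounds the contribution of $M''$ by $C\sB[\phi]$. If $p<1$, then $M'=\int_{E\setminus E'}\delta\,\pf$ by M4, and we use the subadditivity of $y\mapsto y^p$. If $p\ge1$, then
\[
M'=\Big(b-\int_{E'}\underline\delta\,\dd\lambda\Big)\dd\xi+\varrho\,W+\int_{E\setminus E'}\delta\,(\pf-\qf).
\]
The drift is bounded, and we apply Minkowski's inequality to it. To the other terms we apply the Burkholder--Davis--Gundy inequality in the filtration $(\mathcal F_t\vee\cH)$ and the subadditivity of $y\mapsto y^{p/2}$. As $\int_{E\setminus E'}h_N^p\,\dd\lambda<\infty$, the contribution of $M'$ is at most $C\sA[\phi]$ in both cases. The same bounds show that the integral against each component exists.

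(2) The operators $\sA$ and $\sB$ are monotone, positively homogeneous and countably subadditive. Hence $(\sA+\sB)^nu$ is at most the sum of all words $\sA^{m_1}\sB\cdots\sA^{m_l}\sB\sA^{m_0}u$ of length $n$. Since $\sA$ commutes with translations,
\[
\sA^m\sB v\le\sum_i(\sA^mg^{p_*})(\cdot-\xi_i)Z_i^{p_*}v(\xi_i).
\]
The right-hand side is linear in $v$, so we can sum over $m_0,\dots,m_l$ and $l$.

(3) H\"older's inequality gives $(\sA u)^{p^*}\le Cg_p*u^{p^*}$. Iterate and use \eqref{sum}.

(4) For $a\le1$ use subadditivity and the compensation formula. For $a>1$ apply the Burkholder--Davis--Gundy inequality to the compensated sum and H\"older's inequality to its compensator.
\end{proof}

By (1) and A2, we can fix $\beta=\beta(N,T)$ such that
\begin{equation}\label{beta}
[I(\sigma(\phi))]\le\beta(\sA+\sB)(1+[\phi]),\qquad [I(\sigma(\phi)-\sigma(\phi'))]\le\beta(\sA+\sB)[\phi-\phi']
\end{equation}
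wherever the right-hand sides are a.s.\ finite. Put $u_0:=1+[Y_0\upto{\tau_N}]$ and $U:=\cT u_0$. By A1, $\E u_0^{p^*}$ is bounded on $S_T$. The next lemma reduces existence to an estimate of $U$.

\begin{Lemma}\label{picard}
Assume A1, A2 and the hypotheses of Lemma~\ref{mom}. Suppose that for all $N$, all large integers $T$ and all $k\in\Z^d$ there is a finite, nonnegative, nondecreasing, left-continuous, adapted and $\cH$-measurable process $(X_t)_{t\le T}$ with
\begin{equation}\label{local}
\sup_{\xi\in Q_k^T}\E\big[U(\xi)^{p^*}\one_{\{X_t\le n\}}\big]<\infty\quad\text{for all }n\in\N.
\end{equation}
Then \eqref{SVE} has a solution $Y$ with $[Y\upto{\tau_N}]\le U$ on $S_T$ for all such $N$ and $T$. Moreover, $Y\in B^p_{\rm loc}(\tau(N))$ for some stopping times $\tau(N)\uparrow\infty$.
\end{Lemma}

\begin{proof}
Let $u_n:=\beta^n(\sA+\sB)^nu_0$. By Lemma~\ref{mom}(2) and \eqref{local}, $\sum_nu_n\le U<\infty$. Define $Y^0:=Y_0\upto{\tau_N}$ and $Y^{n+1}:=Y^0+I(\sigma(Y^n))$. By induction and \eqref{beta}, these fields exist and $[Y^n-Y^{n-1}]\le u_n$. So $Y^n(\xi)$ converges a.s.\ for every $\xi$ to a predictable field $Y^{(N)}$ with $[Y^{(N)}]\le U$. Furthermore,
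\[
[I(\sigma(Y^{(N)})-\sigma(Y^n))]\le\beta(\sA+\sB)\sum_{m>n}u_m\le\sum_{m>n+1}u_m\to0,
\]
so $Y^{(N)}=Y^0+I(\sigma(Y^{(N)}))$. The iterates do not depend on $T$. By the local property of stochastic integrals, those for $N$ and $N+1$ agree on $\llbracket0,\tau_N\rrbracket$. Hence the $Y^{(N)}$ can be pasted together to a solution $Y$.

Enumerate the countably many processes in the hypothesis as $X^1,X^2,\dots$, each kept constant after its horizon. Choose $a_m>0$ with $\P[a_mX^m_\infty>2^{-m}]\le2^{-m}$. Then $\bar X:=\sum_ma_mX^m$ is adapted, left-continuous and a.s.\ bounded. The stopping times $\tau(N):=\tau_N\wedge\inf\{t\colon\bar X_t>N\}$ increase to infinity, and $X_t^m\le N/a_m$ for $0<t\le\tau(N)$. Conditioning on $\cH$ and using \eqref{local} gives $Y\in B^p_{\rm loc}(\tau(N))$.
\end{proof}

In place of explicit formulas for $g$, we use a class of kernels that is stable under all the operations we need. Let $\cK$ consist of the kernels $f$ such that
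\[
f\le R^\theta F^{1-\theta}\ \text{ a.e.\ on }S_T\quad\text{for some }\theta\in(0,1)\text{ and some kernel }F\in L^1(S_T).
\]
For such $f$, H\"older's inequality gives
\begin{equation}\label{block}
\int_{Q_k^T}f\le Cr_T(k)^\theta .
\end{equation}
Define $\kappa(\xi):=\ee^{-1}\wedge R(\xi)\wedge r_T(\fl x)$. Each $f\in\cK$ vanishes a.e.\ on $S_T\cap\{\kappa=0\}$, and we set $f\kappa^{-\eps}:=0$ on that set. We may assume that $\Phi_T\ge1$. Then $V_T(v):=\Phi_T(\ee^v)$ satisfies, for some $D\ge1$,
\begin{equation}\label{doubling}
V_T(av)\le Ca^DV_T(v),\qquad a\ge1,\ v\ge0.
\end{equation}

\begin{Lemma}\label{kernels}
Assume A3--A5.
\begin{itemize}
\item[(1)] $\sum_kr_T(k)^a\le CV_T(1/a)$ for all $a\in(0,1]$.
\item[(2)] $r_T(k)r_T(l)\le C\sum_{e\in\{0,1\}^d}r_{2T}(k+l+e)^{1/2}$ for all $k,l\in\Z^d$.
\item[(3)] $\cK$ is a convex cone that contains $R$ and $g_p$. If $f\in\cK$, then $\cK$ also contains $R[f]$, $f^a$ for $a\in(0,1)$, and $f\kappa^{-\eps}$ for all small $\eps>0$.
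\end{itemize}
\end{Lemma}

\begin{proof}
(1) Since $r_T$ is bounded, it suffices to note that by \eqref{doubling},
\[
\sum_k(r_T(k)\wedge1)^a=\int_0^\infty\ee^{-v}\Psi_T(\ee^{v/a})\,\dd v\le CV_T(1/a).
\]

(2) By the Cauchy--Schwarz inequality,
\begin{equation}\label{RR}
R*R\le R[R]=\sum_{m\ge1}2^{m-1}g^{*m}\le R^{1/2}R[4g]^{1/2}.
\end{equation}
Integrate over $Q_k^T+Q_l^T$ and apply the Cauchy--Schwarz inequality once more.

(3) One can decrease $\theta$ by replacing $F$ with $F+R$. So $\cK$ is a convex cone, and it contains $R$ and $g$. Let $f\le R^\theta F^{1-\theta}$. H\"older's inequality gives $R[f]\le R[R]^\theta R[F]^{1-\theta}$, so $R[f]\in\cK$ by \eqref{RR}.

By (1) and Jensen's inequality on each cube, $R^a\in L^1(S_T)$ for all $a\in(0,1]$. By H\"older's inequality the same is true for $f^a$. For $F_1\in L^1(S_T)$ and $\eta\in(0,1)$ we have
\[
f^\eta F_1^{1-\eta}\le R^{\theta\eta}(F+F_1)^{1-\theta\eta},
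\]
so this product lies in $\cK$. With suitable $\eta$, this covers $f^a=f^\eta(f^{a/2})^{1-\eta}$, and hence $g^p$ for $p<1$. For $p>1$ it covers $g^p=g^\eta(g^{p'})^{1-\eta}$.

Finally, $F_1:=R\kappa^{-1/2}\le\ee R+R^{1/2}+R\,r_T(\fl x)^{-1/2}$ lies in $L^1(S_T)$ by (1). For $2\eps<\theta$ we have $f\kappa^{-\eps}\le R^{\theta-2\eps}(F+F_1)^{1-\theta+2\eps}$.
\end{proof}

A \emph{chain} is a finite sequence $\pi=(i_1,\dots,i_n)$ of atoms with $T\ge t_{i_1}>\dots>t_{i_n}$. For $\xi\in S_T$ and $\eps>0$ let
\[
\Gamma_\eps(\xi):=1\vee\sup_{\pi\colon t_{i_1}<t}\ \prod_{l=1}^nZ_{i_l}\,\kappa(\xi_{i_{l-1}}-\xi_{i_l})^\eps,\qquad\xi_{i_0}:=\xi .
\]
The following is the central estimate of the paper.

\begin{Lemma}\label{lpp}
Assume A3--A5. For all $j\in\Z^d$ and $\eps>0$ there is a finite, nondecreasing, left-continuous, adapted and $\cH$-measurable process $(X_t)_{t\le T}$ such that a.s.
\[
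r_T(j-\fl x)^\eps\,\Gamma_\eps(t,x)\le X_t\quad\text{for all }(t,x)\in S_T.
\]
\end{Lemma}

\begin{proof}
(i) \emph{Gain and cost.} Call $w\colon\Z^d\to\R_+$ \emph{tame} if $w(k)\le C\sum_{e\in J}r_{T'}(k+e)^\theta$ for some finite set $J$ and some $T',\theta>0$. By Lemma~\ref{kernels}(1) and \eqref{doubling}, a tame $w$ satisfies, for every large $T'$,
\begin{equation}\label{tame}
\sum_kw(k)^a\le CV_{T'}(1/a),\qquad a\in(0,1].
\end{equation}
If $w$ and $w'$ are tame, so is $w''(k):=\sup_lw(l)w'(k-l)$, by Lemma~\ref{kernels}(2). So is their convolution, which is at most $C(w'')^{1/2}\sum_lw(l)^{1/2}$.

Lemma~\ref{kernels}(2) also provides a tame $w\le1$ with $r_T(j-\fl x)r_T(\fl{x-y})\le Cw(-\fl y)$ for all $x,y$. Put $w_0(\zeta):=w(-\fl y)$ and
\[
\gain(\pi):=\sum_{l=1}^n\log Z_{i_l},\qquad \cost(\pi):=1-\log\Big(w_0(\xi_{i_1})\prod_{l=2}^n\kappa(\xi_{i_{l-1}}-\xi_{i_l})\Big)\ge n.
\]
We can take $X_t:=C\big(1\vee\sup_{\pi\colon t_{i_1}<t}\ee^{\gain(\pi)-\eps\cost(\pi)}\big)$, provided that
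\begin{equation}\label{goal}
\sup_\pi\big(\gain(\pi)-\eps\cost(\pi)\big)<\infty\quad\text{a.s.}
\end{equation}

(ii) \emph{Counting atoms on cheap chains.} For a Borel set $H\subseteq(1,\infty)$, let $\cN_H(L)$ be the largest number of atoms with mark in $H$ on a chain of cost at most $L$. We claim that, with $V:=V_{T'}$ for a suitable $T'$,
\begin{equation}\label{count}
\P[\cN_H(L)\ge n]\le\big(C\nu(H)\,V(L/n)\,n^{-1/2}\big)^n,\qquad1\le n\le L,
\end{equation}
where $C$ does not depend on $H$, $n$ or $L$.

Let $\Sigma(\zeta,\zeta')$ be the sum of $\kappa(\zeta-\xi_{i_1})\kappa(\xi_{i_1}-\xi_{i_2})\cdots\kappa(\xi_{i_m}-\zeta')$ over all chains, where the empty chain contributes $\kappa(\zeta-\zeta')$. Let $\Sigma_0(\zeta):=w_0(\zeta)+\sum_{t_i\le T}w_0(\xi_i)\Sigma(\xi_i,\zeta)$. If $\bar\nu$ is the total mass of $\nu$, their means are $f(\zeta-\zeta')$ and $f_0(\zeta)$, where
\[
f:=\sum_{m\ge1}\bar\nu^{m-1}\kappa^{*m}\in\cK,\qquad f_0(\zeta):=w_0(\zeta)+\bar\nu\int_{S_T}w_0(\xi)f(\xi-\zeta)\,\dd\xi .
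\]
By \eqref{block} and (i), the functions $k\mapsto\int_{Q_k^T}f$ and $k\mapsto\int_{Q_{-k}^T}f_0$ are tame. Choose $T'$ such that \eqref{tame} holds for both. For $a\le1/2$, H\"older's inequality on each cube yields
\begin{equation}\label{fa}
\int_{S_T}f_0^a\le CV(1/a),\qquad\int_{S_T}\ee^{-nt}f^a\le n^{-(1-a)}\sum_k\Big(\int_{Q_k^T}f\Big)^a\le Cn^{-1/2}V(1/a).
\end{equation}

If $\cN_H(L)\ge n$, there are atoms $\zeta_1,\dots,\zeta_n$ with decreasing times and marks in $H$ such that
\[
\Sigma_0(\zeta_1)\prod_{l=2}^n\Sigma(\zeta_{l-1},\zeta_l)\ge\ee^{-L}.
\]
For fixed $\zeta_1,\dots,\zeta_n$, these factors depend on the atoms in disjoint open time intervals and are therefore independent. Markov's inequality, the multivariate Mecke formula \cite[Theorem~4.4]{LP} and Jensen's inequality give
\begin{align*}
\P[\cN_H(L)\ge n]&\le\ee^{aL}\nu(H)^n\int_{S_T^n}f_0(\zeta_1)^a\prod_{l=2}^nf(\zeta_{l-1}-\zeta_l)^a\,\dd\zeta_1\cdots\dd\zeta_n\\
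&\le\ee^{aL+nT}\nu(H)^n\int_{S_T}f_0^a\ \Big(\int_{S_T}\ee^{-nt}f^a\Big)^{n-1}.
\end{align*}
The last step uses that the time increments add up to at most $T$. Taking $a=n/(2L)$ and using \eqref{fa}, \eqref{doubling} and $n^{1/2}\le2^n$, we obtain \eqref{count}.

(iii) \emph{Large marks.} For $\ell\ge0$ let $H_\ell:=\{z\colon2^\ell<\log z\le2^{\ell+1}\}$ and $\eta_\ell:=\nu(H_\ell)V(2^\ell)$. By A5, $\sum_\ell\eta_\ell<\infty$. With $D$ the exponent of $V$ in \eqref{doubling}, put $\alpha:=2D/(2D+1)$ and $n_m:=\lceil2^{\alpha m}\rceil$. Since $D(1-\alpha)=\alpha/2$, \eqref{count} gives
\[
\P[\cN_{H_\ell}(2^{\ell+m})\ge n_m]\le(C\eta_\ell)^{n_m},\qquad \ell,m\ge0.
\]
For large $\ell$, the sum over $m$ is at most $C\eta_\ell$. Fix $m_0$ with $4\sum_{m>m_0}2^{-(1-\alpha)m}\le\eps/2$. By \eqref{count} with $n=1$, also $\P[\cN_{H_\ell}(2^{\ell+m_0})\ge1]\le C\eta_\ell$. By the Borel--Cantelli lemma, there is a.s.\ an $\ell_0$ such that
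\[
\cN_{H_\ell}(2^{\ell+m_0})=0\quad\text{and}\quad\cN_{H_\ell}(2^{\ell+m})\le2^{\alpha m}\qquad\text{for all }\ell\ge\ell_0,\ m\ge0.
\]
Consider a chain with $2^{v-1}<\cost(\pi)\le2^v$, where $v$ is an integer. Let $\ell\ge\ell_0$ and $m:=v-\ell$. If $m\le m_0$, the chain has no mark in $H_\ell$. Otherwise these marks contribute at most $2^{\ell+1}2^{\alpha m}\le4\cdot2^{-(1-\alpha)m}\cost(\pi)$ to the gain. Writing $|\pi|$ for the length of $\pi$, we conclude that
\begin{equation}\label{gain}
\gain(\pi)\le\tfrac\eps2\cost(\pi)+2^{\ell_0}|\pi|.
\end{equation}

(iv) \emph{Length.} For $H=(1,\infty)$ and each $l\in\N$, \eqref{count} shows that $\sum_n\P[\cN_H(ln)\ge n]<\infty$. So a.s., for every $l$, all sufficiently long chains have $\cost(\pi)>l|\pi|$. Thus $|\pi|-\cost(\pi)/l$ is bounded above. Choosing $l\ge2^{\ell_0+1}/\eps$ and using \eqref{gain} proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
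It suffices to consider integers $T$ so large that $r_T\not\equiv0$.

(i) \emph{Removing the marks.} By Lemma~\ref{mom}(3), $K^{p^*}\le CR[Cg_p]$. By Lemma~\ref{kernels}(3), $K^{p^*}$ and $K$ therefore belong to $\cK$. For all small $\eps>0$, so do $\tilde K:=K\kappa^{-\eps}$ and $\tilde K^{p^*}$. For predictable $u\ge0$ put
\[
\tilde\cB u(\xi):=\sum_i\tilde K(\xi-\xi_i)u(\xi_i),\qquad\tilde u:=\sum_{n\ge0}\tilde\cB^n\cA u .
\]
We have $K=\tilde K\kappa^\eps$ outside a null set, which for fixed $\xi$ a.s.\ contains none of the differences $\xi-\xi_i$ or $\xi_i-\xi_{i'}$ with $i\ne i'$. Compare $\cT u$ and $\tilde u$ chain by chain, using $Z_i^{p_*}\le Z_i$, and estimate $\tilde u$ by \eqref{sum} and Lemma~\ref{mom}(3),(4). This gives
\begin{equation}\label{key}
\cT u\le\Gamma_\eps\tilde u,\qquad\E\tilde u^{p^*}\le C\big(\E u^{p^*}+f*\E u^{p^*}\big),\qquad f:=R[C(g_p+\tilde K+\tilde K^{p^*})]\in\cK .
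\end{equation}

(ii) \emph{Existence.} By \eqref{key}, $U\le\Gamma_\eps\tilde u_0$ and $\E\tilde u_0^{p^*}$ is bounded on $S_T$. Given $k$, choose $j$ with $r_T(j-k)>0$. Lemma~\ref{lpp} gives $U\le CX_t\tilde u_0$ on $Q_k^T$, which implies \eqref{local}. Lemma~\ref{picard} now yields a solution $Y$ and the stopping times $\tau(N)$.

To verify \eqref{class} for given $j$ and $\theta$, take $\eps<\theta/p^*$. By Lemma~\ref{lpp},
\[
\E\Big[\sum_kr_T(j-k)^\theta\int_{Q_k^T}|Y|^p\upto{\tau_N}\Bigm|\cH\Big]\le X_T^{p^*}\sum_kr_T(j-k)^{\theta-\eps p^*}\int_{Q_k^T}\tilde u_0^{p^*}.
\]
The last sum has finite mean by Lemma~\ref{kernels}(1). So the sum in \eqref{class} is finite a.s.\ on $\{\tau_N\ge T\}$, and we let $N\to\infty$.

(iii) \emph{Uniqueness.} Let $Y$ and $Y'$ be solutions that satisfy \eqref{class}. Let $\theta$ be an exponent in \eqref{block} for the kernel $f$ of \eqref{key}. As in the proof of Lemma~\ref{picard}, there are $a_j>0$ such that
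\[
\Xi_t:=\sum_ja_j\sum_kr_T(j-k)^\theta\int_{Q_k^{t\wedge T}}|Y-Y'|^p
\]
is a.s.\ finite. This process is adapted and continuous. Put $T_n:=\tau_N\wedge\inf\{t\colon\Xi_t\ge n\}$ and $u:=[(Y-Y')\upto{T_n}]$. Then
\[
\sum_kr_T(j-k)^\theta\int_{Q_k^T}\E u^{p^*}\le n/a_j\quad\text{for all }j.
\]
By \eqref{block}, both $\E u^{p^*}$ and $f*\E u^{p^*}$ are integrable over every $Q_j^T$. Hence $\cT u<\infty$ a.e., by \eqref{key} and Lemma~\ref{lpp}. The equation and \eqref{beta} give $u\le\beta(\sA+\sB)u$ a.e. Iterating, we find $u\le\beta^m(\sA+\sB)^mu$, which tends to $0$ a.e.\ by Lemma~\ref{mom}(2). Letting $n$, $N$ and $T$ tend to infinity shows that $Y=Y'$ $\P\otimes\Leb$-a.e. The two stochastic integrals in \eqref{SVE} then agree a.s.\ at every point, so $Y'$ is a version of $Y$.
\end{proof}

We turn to the sharpness of A5. For a finite measure $\nu$ on $(1,\infty)$, let $(\xi_i,Z_i)$ be the atoms of a Poisson measure with intensity $\dd\xi\,\nu(\dd z)$. The L\'evy basis $M_\nu(A):=\Leb(A)+\sum_iZ_i\one_A(\xi_i)$ satisfies M1--M4 for every $p\in[1,2]$, with $\nu_N=\nu$. Consider the equation
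\begin{equation}\label{testeq}
Y(\xi)=1+\int g(\xi-\zeta)\,|Y(\zeta)|\,M_\nu(\dd\zeta).
\end{equation}

\begin{Theorem}\label{converse}
Let $g$ be any integrable kernel and $T>0$.
\begin{itemize}
\item[(1)] If $\int\Psi_T\,\dd\nu=\infty$, then \eqref{testeq} has no solution.
\item[(2)] If $\Psi_T$ is not log-doubling, there is a finite measure $\nu$ with $\int\Psi_T\,\dd\nu<\infty$ for which \eqref{testeq} has no solution.
\end{itemize}
\end{Theorem}

No growth or moment condition is imposed on solutions here. To combine the two theorems, fix $p\in[1,2]$ and a kernel $g$ as in A3 and A4. Call $\nu$ \emph{admissible} if \eqref{SVE} has a solution whenever A1--A3 and M1--M4 hold with $\nu_N=\nu$ for all $N$. The following is then immediate.

\begin{Corollary}\label{dichotomy}
If $\Psi_T$ is log-doubling for all large $T$, then
\begin{equation}\label{iff}
\nu\text{ is admissible}\iff\int\Psi_T\,\dd\nu<\infty\text{ for all }T.
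\end{equation}
If $\Psi_T\asymp\Psi_{T_0}$ at infinity for every $T\ge T_0$, then \eqref{iff} holds for all $\nu$ if and only if $\Psi_{T_0}$ is log-doubling.
\end{Corollary}

The obstruction in Theorem~\ref{converse}(2) comes from pairs of jumps. The next lemma shows that there are enough of them.

\begin{Lemma}\label{pairs}
Suppose that $r_T\not\equiv0$. Let $V(u):=\Psi_T(\ee^u)$ and $P(u):=\#\{(k,l)\colon r_T(k)r_T(l)\ge\ee^{-2u}\}$. If $P(u)=O(V(u)^2)$ as $u\to\infty$, then $\Psi_T$ is log-doubling.
\end{Lemma}

\begin{proof}
Put $\ell_k:=-\log r_T(k)$ and $\ell_*:=\min_k\ell_k$. There is $C_0\ge1$ with $P\le C_0V^2$ on $[\ell_*,\infty)$. Since $V(u-x)V(u+x)\le P(u)$, the function $f:=\log V$ on $[\ell_*,\infty)$ satisfies
\[
f(u-x)+f(u+x)\le2f(u)+\log C_0 .
\]
We first replace $f$ by a concave function, in the spirit of \cite{HU}. On a compact interval, let $h$ be the chord of $f$ minus $f$. Choosing $x$ so that $u-x$ or $u+x$ is an endpoint gives $h(u)\le\frac12\sup h+\frac12\log C_0$, whence $h\le\log C_0$. So the least concave majorant $\varphi$ of $f$ satisfies $f\le\varphi\le f+\log C_0$. It is nonnegative and hence nondecreasing. If its right derivative $\varphi'$ vanishes somewhere, then $V$ is bounded and we are done. Otherwise let $y:=1/\varphi'$, which is nondecreasing.

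For $\ell_*<a<u$ we have
\[
\int_a^uV(2u-v)\,\dd\ee^{\varphi(v)}\le\sum_{k\colon2u-\ell_k\ge a}\ee^{\varphi(2u-\ell_k)}\le C_0P(u),
\]
and therefore
\begin{equation}\label{curv}
\int_a^u\ee^{\varphi(2u-v)+\varphi(v)-2\varphi(u)}\varphi'(v)\,\dd v\le C_0^3.
\end{equation}
Take $L:=\ee C_0^3+2$ and $u:=a+Ly(a)$. Suppose that $\varphi'(2u-a)\ge(1-1/L)\varphi'(a)$. Then the exponent in \eqref{curv} is at least $-1$, and the integral is at least $(L-1)/\ee>C_0^3$. This is impossible, so
\[
y(a+2Ly(a))\ge(1+1/L)\,y(a)\quad\text{for all }a>\ell_*.
\]
Fix $a_0>\ell_*$ and let $a_{n+1}:=a_n+2Ly(a_n)$. Then $a_n\to\infty$ and $a_{n+1}-a_n\le2L^2(y(a_{n+1})-y(a_n))$. For $a\in[a_n,a_{n+1}]$ this gives $a-a_0\le(2L^2+2L)y(a_n)\le4L^2y(a)$. Hence $\varphi(2a)-\varphi(a)\le a/y(a)$ stays bounded as $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $Y$ be a solution. Since $M_\nu$ is a positive measure, the integral in \eqref{testeq} is a finite Lebesgue integral and $Y\ge1$. Iterating in the Lebesgue part gives $Y\ge1+\sum_iR(\cdot-\xi_i)Z_iY(\xi_i)$. Both sides are predictable, so this also holds at the atoms. Thus
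\begin{equation}\label{lower}
Y(\xi)\ge\sum_iR(\xi-\xi_i)Z_i+\sum_{i,i'}R(\xi-\xi_i)Z_i\,R(\xi_i-\xi_{i'})Z_{i'}.
\end{equation}

Next we derive a pointwise lower bound on $R$. In both parts $r_T\not\equiv0$, so $g_0:=(g\wedge1)\one_{S_T}$ is a nonzero element of $L^2$. Then $g_0*g_0$ is continuous and bounded away from zero on some cube $\xi^*+[-\eta,\eta]^{1+d}\subseteq S_{2T}$ with $\eta\le1$. Cover $Q_k^T$ by a bounded number of cubes $\zeta+[0,\eta]^{1+d}$ with $\zeta\in Q_k^T$. One of them carries $R$-mass at least $cr_T(k)$. Let $O_k$ be its translate by $\xi^*$. As $R\ge g_0*g_0*R$, there is $c_0>0$ with
\[
R\ge c_0r_T(k)\quad\text{on }O_k,\qquad k\in\Z^d.
\]
The cubes $O_k$ have volume $\eta^{1+d}$, have bounded overlap, and lie in $(0,T']\times\R^d$ with $T':=3T+1$. Let $\xi:=(2T',0)$.

(1) The number of $i$ with $R(\xi-\xi_i)Z_i\ge c_0$ is Poisson with mean at least $c\int\Psi_T\,\dd\nu=\infty$. So the first sum in \eqref{lower} is a.s.\ infinite, a contradiction.

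(2) By Lemma~\ref{pairs} there are $0<v_1<v_2<\cdots$ with $P(v_n)\ge4^nV(v_n)^2>0$. Let $\nu$ put mass $\mu_n:=2^{-n}/V(v_n)$ at $\ee^{v_n}$. Then $\nu$ is finite and $\int\Psi_T\,\dd\nu=1$.

Let $D_n$ be the union of the sets $O_k\times O_l$ over all $(k,l)$ with $r_T(k)r_T(l)\ge\ee^{-2v_n}$ and $r_T(l)\ge r_T(k)$. Let $J_n$ be the number of pairs $(i,i')$ with $Z_i=Z_{i'}=\ee^{v_n}$ and $(\xi-\xi_i,\xi_i-\xi_{i'})\in D_n$. Then
\[
\E J_n=\mu_n^2\Leb(D_n)\ge c\mu_n^2P(v_n)\ge c.
\]
For a counted pair, $\xi_i-\xi_{i'}$ lies in the union of the $O_l$ with $r_T(l)\ge\ee^{-v_n}$, a set of volume at most $V(v_n)$. Two counted pairs can share exactly one atom in four ways, and they coincide if they share both. By the Mecke formula,
\[
\E J_n^2\le(\E J_n)^2+\big(1+4\mu_nV(v_n)\big)\E J_n\le(\E J_n)^2+5\,\E J_n.
\]
So $\P[J_n>0]\ge\E J_n/(\E J_n+5)$ is bounded away from zero. The $J_n$ are independent, hence a.s.\ infinitely many are positive. Each counted pair contributes at least $c_0^2$ to the second sum in \eqref{lower}, which is therefore infinite.
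\end{proof}

\begin{Example}
Integrability of $g$ alone does not suffice under power moments of order $q<1$. Let $d=1$ and let $g$ be the indicator of $(0,1]\times\bigcup_{k\ge3}[k,k+(k\log^2k)^{-1}]$. All powers of $g$ are integrable, but $\Psi_1(z)\ge cz/\log^2z$ for large $z$. So for each $q<1$ there is a measure $\nu$ with finite $q$-th moment for which \eqref{testeq} has no solution.
\end{Example}

What does suffice under power moments is a summability condition on the local norms of $g$. The next theorem requires neither A4 nor A5. It also removes the restriction $|\sigma(x)|\le C(1+|x|^{q/p})$ from the moment bound in \cite[Theorem~3.8]{C2}. For the linear heat equation such moment bounds are due to \cite{BCL}.

\begin{Theorem}\label{moment}
Assume M1--M4 and A1--A3. Suppose that for some $q\in(0,p]$ and all $N$ and $T$,
\begin{equation}\label{amalgam}
\int z^q\,\nu_N(\dd z)<\infty\qquad\text{and}\qquad\sum_{k\in\Z^d}\|g\|_{L^p(Q_k^T)}^{q_*}<\infty,
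\end{equation}
where $\|f\|_{L^p}=(\int|f|^p)^{1/p}$. Then \eqref{SVE} has exactly one solution with
\begin{equation}\label{class2}
\sup_k\E\|Y\upto{\tau_N}\|_{L^p(Q_k^T)}^{q_*}<\infty\quad\text{for all }N,T.
\end{equation}
It belongs to $B^q(\tau_N)\cap B^p_{\rm loc}(\tau(N))$ for all $N$, with suitable stopping times $\tau(N)\uparrow\infty$.
\end{Theorem}

\begin{proof}
(i) \emph{Moments of $U$.} Put $a:=q/p_*$, so that $a\le p^*$ and $a_*=q_*/p_*$. The functional
\[
\langle f\rangle:=\sum_k\|\ee^{-\gamma t}f\|_{L^{p^*}(Q_k^T)}^{a_*}
\]
is countably subadditive. Split $g$ and $f$ into their restrictions to the cubes. Each pair of pieces contributes to $\sA f$ on at most $2^d$ cubes. Young's inequality thus gives $\langle\sA f\rangle\le C\langle g^{p_*}\rangle\langle f\rangle$, with $C$ independent of $\gamma$. By \eqref{amalgam}, $\langle g^{p_*}\rangle\to0$ as $\gamma\to\infty$. Hence $\langle K\rangle<\infty$, and $K$, $K^a$ and $K^{a_*}$ lie in $L^1(S_T)$. Now \eqref{sum} and Lemma~\ref{mom}(3),(4) show that $\E(\cA u_0)^{p^*}$ and $\E U^a$ are bounded on $S_T$.

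(ii) \emph{Existence.} Let $\hat Q_k:=[0,T]\times(k+(-1,1)^d)$ and $w_k:=\|K\|_{L^{p^*}(\hat Q_k)}$, so that $\sum_kw_k^{a_*}<\infty$. Fix $j\in\Z^d$ and put
\[
y_i:=w_{j-\fl{x_i}}Z_i^{p_*}U(\xi_i),\qquad X_t:=\sum_{t_i<t}y_i .
\]
The compensation formula gives $\E X_T^{a_*}\le C\sum_kw_k^{a_*}$, uniformly in $j$. For $\xi\in Q_j^T$ let $K_i:=K(\xi-\xi_i)/w_{j-\fl{x_i}}$, with $0/0:=0$. By H\"older's inequality, and since $y_i\le X_t$ for $t_i<t$,
\[
(\cB U(\xi))^{p^*}=\Big(\sum_iK_iy_i\Big)^{p^*}\le X_t^{p^*-a_*}\sum_iK_i^{p^*}y_i^{a_*}.
\]
The last sum has mean at most $C\sum_kw_k^{a_*}$. As $U=\cA u_0+\cB U$, this proves \eqref{local}, and Lemma~\ref{picard} applies. The resulting solution satisfies $\E|Y\upto{\tau_N}|^q\le\E U^a$ by the conditional Jensen inequality. In the same way, \eqref{class2} follows from $\|U\|_{L^{p^*}(Q_j^T)}\le\|\cA u_0\|_{L^{p^*}(Q_j^T)}+X_T$.

(iii) \emph{Uniqueness.} Let $Y$ and $Y'$ be solutions that satisfy \eqref{class2}. Put $\phi:=(\sigma(Y)-\sigma(Y'))\upto{\tau_N}$ and $\phi_l:=\phi\one_{Q_l^T}$. Write $\|f\|_k:=\|\ee^{-\gamma t}f\|_{L^p(Q_k^T)}$ and $d_k:=\|\ee^{-\gamma t}g\|_{L^p(\hat Q_k)}$. Constants below do not depend on $\gamma$. Split $I=I'+I''$ according to $M=M'+M''$.

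For $\psi$ supported in one cube, the proof of Lemma~\ref{mom}(1) and H\"older's inequality give $\E|I'(\psi)|^p\le Cg^p*\E|\psi|^p$. By localization, $I'(\phi_l)$ exists for almost every $\xi$, and for every stopping time $\tau$,
\[
\E\|I'(\phi_l)\upto\tau\|_k^p\le Cd_{k-l}^p\,\E\|\phi\upto\tau\|_l^p .
\]
Lenglart's inequality \cite[Proposition~IV.4.7]{RY} states that such a domination between continuous increasing adapted processes passes, up to a constant, to their moments of any order in $(0,1)$. Hence
\[
\E\|I'(\phi_l)\|_k^{q_*}\le Cd_{k-l}^{q_*}\,\E\|\phi\|_l^{q_*}.
\]
The same bound holds for $I''$, by the subadditivity of $\|\cdot\|_k^{q_*}$, the compensation formula and H\"older's inequality on $Q_l^T$. The equation and dominated convergence for stochastic integrals give $|\phi|\le C\sum_l|I(\phi_l)|$ on $S_T$. Therefore
\[
\sup_k\E\|\phi\|_k^{q_*}\le C\Big(\sum_kd_k^{q_*}\Big)\sup_k\E\|\phi\|_k^{q_*}<\infty .
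\]
For large $\gamma$ the factor is less than one, so $\phi=0$ a.e. As $N$ and $T$ are arbitrary, \eqref{SVE} shows that $Y'$ is a version of $Y$.
\end{proof}

\begin{Example}
Let $g$ be the fundamental solution of $\partial_t+(-\Delta)^{\alpha/2}$ with $0<\alpha<2$, and let $p<1+\alpha/d$. Then $g(t,x)\asymp t(t^{1/\alpha}+|x|)^{-d-\alpha}$ by \cite{BG}, so $\|g\|_{L^p(Q_k^T)}\asymp(1+|k|)^{-d-\alpha}$. Theorem~\ref{moment} applies whenever $d/(d+\alpha)<q\le p$. For $p\ge1$ the lower bound on $q$ is optimal. Indeed, $R=\ee^tg$, so $\Psi_T(z)\asymp z^{d/(d+\alpha)}$ is not log-doubling. By Theorem~\ref{converse}(2), a finite moment of order $d/(d+\alpha)$ does not suffice.
\end{Example}

Finally, we compute $\Psi_T$ for the kernels of Theorems~3.1 and 3.10 in \cite{C2}.

\begin{Theorem}\label{gauss}
Let $g(t,x)=t^{-\tau d/\rho}\exp(-\Lambda|x|^\rho/t^\tau)\one_{\{t>0\}}$ with $\rho,\tau,\Lambda>0$, and put $\vartheta:=(\rho-\tau-1)\vee0$. For every $T>0$, as $z\to\infty$,
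\[
\Psi_T(z)\asymp\Phi(z):=(\log z)^{d/\rho}\Big(\frac{\log z}{\log\log z}\Big)^{\vartheta d/\rho}.
\]
Assume M1--M4, A1--A3 and $p<1+\rho/(\tau d)$. Then the conclusions of Theorem~\ref{main} hold if $\int_3^\infty\Phi\,\dd\nu_N<\infty$ for all $N$. For $p\ge1$, a measure $\nu$ is admissible if and only if $\int_3^\infty\Phi\,\dd\nu<\infty$.
\end{Theorem}

\begin{proof}
Since $\int g(t,x)^{p'}\,\dd x=Ct^{-(p'-1)\tau d/\rho}$, A4 holds. As $\Phi$ is eventually increasing and log-doubling, only the estimate of $\Psi_T$ needs proof. Let
\[
\psi(X):=\min_{n\in\N}\big(n\log(n+1)+X^\rho n^{-\vartheta}\big).
\]
We show that $-\log r_T(k)\asymp\psi(|k|)$ for large $|k|$.

Suppose that $n$ steps $(t_l,x_l)$ add up to a point of $Q_k^T$. By H\"older's inequality and the comparison of power sums,
\[
\sum_l\frac{|x_l|^\rho}{t_l^\tau}\ge T^{-\tau}\Big(\sum_l|x_l|^{\rho/(1+\tau)}\Big)^{1+\tau}\ge c|k|^\rho n^{-\vartheta}.
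\]
Apply this to one half of the exponent of $g$. The remaining kernel has constant mass in space, so
\[
\int_{Q_k^T}g^{*n}\le\frac{C^n}{n!}\exp(-c|k|^\rho n^{-\vartheta}).
\]
Summing over $n$ gives $r_T(k)\le C\ee^{-c\psi(|k|)}$. Conversely, restricting every step to $[T/(2n),T/n]\times n^{-1}Q_k$ gives
\[
r_T(k)\ge(cn^{-1-d})^n\exp\big(-C|k|^\rho n^{1+\tau-\rho}\big).
\]
With the $n$ that attains $\psi(|k|)$, which is $n=1$ if $\vartheta=0$, this yields $r_T(k)\ge\ee^{-C\psi(|k|)}$.

Finally, $\psi(X)\le u$ if and only if $X^\rho\le\max_nn^\vartheta(u-n\log(n+1))$. This maximum is of order $u(u/\log u)^\vartheta$. Counting the lattice points in the corresponding ball completes the proof.
\end{proof}

For uniformly parabolic operators of order $2m$ as in \cite{C2}, we have $\rho=2m/(2m-1)$ and $\tau=1/(2m-1)$. Then $\vartheta=0$, and the conditions become $p<1+2m/d$ and
\[
\int_{|z|>1}(\log|z|)^{d(2m-1)/(2m)}\,\lambda(\dd z)<\infty .
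\]
For $m=1$ this is the tail condition found for the linear heat equation in \cite{BL,BCL}.

In general $\int_{S_T}(1\wedge zg)\asymp(\log z)^{d/\rho}$. So with additive noise, that is, $\sigma\equiv1$ and $G=g$, the large jumps can be integrated exactly when the logarithmic moment of order $d/\rho$ is finite. Multiplicative noise thus needs nothing more if $\rho\le1+\tau$, and strictly more if $\rho>1+\tau$. The parabolic kernels lie exactly on the boundary between the two regimes.

\end{document}
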